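\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Hayman's constant is less than $5/4$]{Successive coefficients of univalent functions: Hayman's constant is less than $5/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C50, 30C55, 30C85}
\keywords{Univalent functions, successive coefficients, Grunsky inequality, harmonic measure, Milin's constant}

\begin{abstract}
Hayman's Theorem states that the coefficients of a normalized univalent function satisfy $\big||a_{n+1}|-|a_n|\big|\le A$ for an absolute constant $A$. The least admissible $A$ is at least $1.029$, while the known upper bounds exceed $3$. We prove that $A<5/4$. The proof attaches to every univalent function a probability measure on the circle which can play the part of the Herglotz measure of a starlike function. The same measure allows us to lower Milin's constant from $0.312$ to $0.263$, and the bound for the coefficients of odd univalent functions from $1.1305$ to $1.124$.
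\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $S$ be the class of functions $f$ that are analytic and univalent in the unit disc, with $f(0)=0$ and $f'(0)=1$. For $f\in S$ we write
\[
f(z)=\sum_{n=1}^\infty a_nz^n,\qquad \log\frac{f(z)}{z}=2\sum_{k=1}^\infty \gamma_kz^k,\qquad\text{and}\qquad \frac{zf'(z)}{f(z)}=1+\sum_{k=1}^\infty \alpha_kz^k,
\]
so that $\alpha_k=2k\gamma_k$. The \emph{moments} of a probability measure $\tau$ on the unit circle are the numbers $\int\zeta^k\,d\tau(\zeta)$ with $k\ge1$.

\subsection{The constant in Hayman's Theorem}
In 1963 Hayman \cite{Hay} proved that
\[
A:=\sup_{f\in S}\ \sup_{n\ge1}\ \big||a_{n+1}|-|a_n|\big|
\]
is finite, and finding its value has been an open problem since then. Our main result is the following upper bound.

\begin{theorem}\label{Main}
For every $f\in S$ and every $n\ge1$,
\[
\big||a_{n+1}|-|a_n|\big|<1.2497 .
\]
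\end{theorem}

The Koebe function $z/(1-z)^2$ shows that $A\ge1$. The constant cannot equal $1$, because the maximum of $|a_3|-|a_2|$ over $S$ is $1.029\ldots$ (see Chapter 3 of \cite{Dur}). Thus
\[
1.029\le A<1.25 .
\]
We do not determine $A$ exactly. Theorem \ref{Main} shortens the interval in which it is known to lie by a factor of about ten.

Before Hayman's work, Goluzin \cite{Gol} had bounded these differences by $O(n^{1/4}\log n)$. Numerical values for $A$ came from the exponentiation method of Milin \cite{Mil}, which gave first $A\le 9$, then values a little above $4$, and in 1976 Grinspan's bound $A\le3.61$ \cite{Gri}. This is the bound usually quoted as the record (as in \cite{AM}), although a further reduction to $3.26$ is attributed to Hu Ke. The constant $1$ is known to be correct in two restricted senses. Leung \cite{Leu} proved it for starlike functions, and Hamilton \cite{Ham} proved that $\limsup_{n\to\infty}||a_{n+1}|-|a_n||\le1$ for each fixed $f\in S$.

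The proof of Theorem \ref{Main} is given in Section 3. It does not use de Branges's theorem.

\subsection{A substitute for the Herglotz measure}
If $f$ is starlike then $\alpha_k=2t_k$, where the $t_k$ are the moments of the Herglotz measure of $zf'/f$. All that Leung's argument needs from this is the relation $|\alpha_k-t_k|=|t_k|$. We show that a version of this relation, summed over $k$, holds throughout $S$. Put
\[
B(x):=\frac{x}{e^x-1},
\]
which is close to $1$ when $x$ is small.

\begin{theorem}\label{Measure}
Let $f\in S$ and $\epsilon>0$. There is a probability measure $\tau$ on the unit circle whose moments $t_k$ satisfy
\begin{equation}\label{Key}
\sum_{k=1}^\infty\frac{|\alpha_k-B(-k\epsilon)t_k|^2}{k}\le\sum_{k=1}^\infty\frac{B(k\epsilon)^2|t_k|^2}{k}.
\end{equation}
\end{theorem}

The measure depends on $\epsilon$ as well as on $f$, and to study $a_n$ we shall take $\epsilon$ of size about $1/n$. We construct $\tau$ in Section 2. For the Koebe function the construction gives equality in \eqref{Key} for every $\epsilon$, as we check in Section 5.

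\subsection{Milin's constant, and odd univalent functions}
Milin's Lemma (see \cite{Mil}, or Chapter 5 of \cite{Dur}) bounds the sums $\sum_{k\le n}(k|\gamma_k|^2-1/k)$ by $0.312$. These sums can be positive, although de Branges \cite{dB} proved that their Ces\`aro means cannot. Theorem \ref{Measure} gives a smaller constant.

\begin{theorem}\label{Milin}
For every $f\in S$ and every $n\ge1$,
\[
\sum_{k=1}^n k|\gamma_k|^2<\sum_{k=1}^n\frac1k+0.263 .
\]
\end{theorem}

\begin{corollary}\label{Odd}
If $z+c_3z^3+c_5z^5+\cdots$ is an odd function in $S$, then $|c_{2n+1}|<1.124$ for every $n\ge1$.
\end{corollary}

Littlewood and Paley \cite{LP} showed that these coefficients are bounded by an absolute constant, and Fekete and Szeg\H{o} \cite{FS} showed that $|c_5|$ can be as large as $1.013\ldots$. Milin's Lemma yields the bound $1.17$, and the best earlier bound that we know of is $1.1305$, due to Hu \cite{Hu}. Theorem \ref{Milin} and Corollary \ref{Odd} are proved in Section 4.

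\section{Harmonic measure and the Grunsky inequality: Proof of Theorem \ref{Measure}}

\noindent Given $f\in S$, put $g(z)=1/f(1/z)$. Then $g$ is univalent in $|z|>1$, it satisfies $g(z)=z+O(1)$ at infinity, and it omits the value $0$. Its Faber polynomials $F_k$ are defined by the expansion, valid for large $z$,
\[
\log\frac{g(z)-w}{z}=-\sum_{k=1}^\infty\frac{F_k(w)}{k}z^{-k}.
\]
Taking $w=0$, and noting that $\log(g(z)/z)=-2\sum_k\gamma_kz^{-k}$, we find that
\begin{equation}\label{Fzero}
F_k(0)=\alpha_k .
\end{equation}

We need two classical facts about the Grunsky coefficients $b_{k\ell}$ of $g$, both of which are in Chapter 3 of \cite{Pom} and Chapter 4 of \cite{Dur}. The first is the expansion
\begin{equation}\label{Faber}
F_k(g(z))=z^k+k\sum_{\ell=1}^\infty b_{k\ell}z^{-\ell}\qquad(|z|>1).
\end{equation}
The second is the strong Grunsky inequality
\begin{equation}\label{Grunsky}
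\sum_{k=1}^\infty k\Big|\sum_{\ell=1}^\infty b_{k\ell}x_\ell\Big|^2\le\sum_{\ell=1}^\infty\frac{|x_\ell|^2}{\ell},
\end{equation}
which holds for all complex $x_\ell$ for which the right side is finite.

\subsection{Averaging over a level curve}
Fix $R>1$, and let $\Omega$ be the interior of the analytic Jordan curve $g(\{|z|=R\})$. Thus $\Omega$ is the complement of $g(\{|z|\ge R\})$, and in particular $0\in\Omega$. Let $G$ be the Green's function of $\Omega$ with pole at $0$, normalized so that $G(w)+\log|w|$ is harmonic. Since $g$ maps the annulus $1<|z|<R$ into $\Omega\setminus\{0\}$, the function
\[
H(z):=G(g(z))
\]
is positive and harmonic in that annulus. It vanishes on $|z|=R$, and so extends harmonically across this circle.

Harmonic measure for $\Omega$ at $0$ has density $-\frac1{2\pi}\partial G/\partial\nu$ with respect to arc length, where $\nu$ is the outward normal. Pulling it back by the conformal map $g$ gives the probability measure
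\begin{equation}\label{sigma}
d\sigma(\theta)=-\frac{R}{2\pi}\,\frac{\partial H}{\partial r}(Re^{i\theta})\,d\theta .
\end{equation}
Write $s_k=\int_0^{2\pi}e^{ik\theta}\,d\sigma(\theta)$.

\begin{proposition}\label{Level}
With this notation,
\[
\sum_{k=1}^\infty\frac{|\alpha_k-R^ks_k|^2}{k}\le\sum_{k=1}^\infty\frac{R^{-2k}|s_k|^2}{k}.
\]
\end{proposition}

The closest earlier argument is Milin's proof of his Lemma. He applies \eqref{Grunsky} at each point of $\partial\Omega$ separately, and then reaches the origin by the maximum principle. We average over $\partial\Omega$ before applying \eqref{Grunsky}. As a result the same moments $s_k$ appear on both sides, and in Section 3 their contributions will almost cancel.

\begin{proof}
Harmonic measure reproduces the value at $0$ of every polynomial. The series in \eqref{Faber} converges uniformly on $|z|=R$, and so \eqref{Fzero} gives
\begin{equation}\label{Rep}
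\alpha_k=\int_0^{2\pi}F_k\big(g(Re^{i\theta})\big)\,d\sigma(\theta)=R^ks_k+k\sum_{\ell=1}^\infty b_{k\ell}R^{-\ell}\,\overline{s_\ell}.
\end{equation}
Now apply \eqref{Grunsky} with $x_\ell=R^{-\ell}\,\overline{s_\ell}$.
\end{proof}

\subsection{Moving the measure to the inner circle}
The pole of $G$ is separated from $\partial\Omega$ by the image of the whole annulus. This forces $\sigma$ to be a smoothed version of another probability measure.

\begin{lemma}\label{Inner}
The numbers
\[
t_k=\frac{\sinh(k\log R)}{k\log R}\,s_k\qquad(k\ge1)
\]
are the moments of a probability measure $\tau$ on the unit circle.
\end{lemma}

\begin{proof}
For $1<r\le R$ and $k\ge0$ put $H_k(r)=\frac1{2\pi}\int_0^{2\pi}H(re^{i\theta})e^{ik\theta}\,d\theta$. As $H$ is harmonic, $H_k$ is a linear combination of $r^k$ and $r^{-k}$ when $k\ge1$, and of $1$ and $\log r$ when $k=0$. We also have $H_k(R)=0$, and $-RH_k'(R)=s_k$ by \eqref{sigma}. Since $s_0=1$, these conditions give
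\[
H_0(r)=\log\frac Rr,\qquad\text{and}\qquad H_k(r)=\frac{s_k}{k}\sinh\Big(k\log\frac Rr\Big)\quad(k\ge1).
\]
Because $H$ is positive, $H(re^{i\theta})\,d\theta/(2\pi H_0(r))$ is a probability measure for each $1<r<R$. Its $k$-th moment is $H_k(r)/H_0(r)$, which tends to $t_k$ as $r\to1$. We may therefore take $\tau$ to be any weak limit point of these measures as $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Measure}]
Take $R=e^{\epsilon/2}$, and let $\tau$ be as in Lemma \ref{Inner}. Then
\[
R^ks_k=\frac{k\epsilon}{1-e^{-k\epsilon}}\,t_k=B(-k\epsilon)t_k,\qquad\text{and}\qquad R^{-k}s_k=\frac{k\epsilon}{e^{k\epsilon}-1}\,t_k=B(k\epsilon)t_k .
\]
Substituting these into Proposition \ref{Level} gives \eqref{Key}.
\end{proof}

\section{Successive coefficients: Proof of Theorem \ref{Main}}

\noindent We pass from the logarithmic coefficients to the $a_n$ by means of the following inequality.

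\begin{proposition}\label{Average}
Let $f\in S$, $n\ge1$ and $0\le\mu<1$. If $\tau$ is any probability measure on the unit circle, with moments $t_k$, then
\[
\big(|a_{n+1}|-|a_n|\big)^2\le\frac{e^{-\mu}}{1-\mu}\exp\Big(\sum_{k=1}^n\Big(1-\frac{\mu k}{n}\Big)\frac{|\alpha_k-t_k|^2-|t_k|^2}{k}\Big).
\]
\end{proposition}

The proof uses Goluzin's device \cite{Gol} of multiplying $f$ by $1-\zeta z$, and Leung's idea \cite{Leu} of choosing $\zeta$ with the help of a probability measure. Indeed, if $f$ is starlike, $\tau$ is its Herglotz measure and $\mu=0$, then the right side equals $1$ and we recover Leung's theorem. For general $f$ we need $\mu>0$, to absorb the difference between $B(-k\epsilon)t_k$ and $t_k$.

\subsection{Exponentiation}
The next lemma is a step in the usual proof of the third Lebedev--Milin inequality.

\begin{lemma}\label{LM}
Suppose that $\sum_{j\ge0}D_jz^j=\exp\big(\sum_{k\ge1}\lambda_kz^k/k\big)$. For $n\ge1$ put
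\[
V=\frac1n\sum_{k=1}^n|\lambda_k|^2,\qquad\text{and}\qquad M=\sum_{k=1}^n\Big(1-\frac kn\Big)\frac{|\lambda_k|^2-1}{k}.
\]
Then $|D_n|^2\le Ve^M$.
\end{lemma}

\begin{proof}
Logarithmic differentiation gives the convolution identity $nD_n=\sum_{k=1}^n\lambda_kD_{n-k}$. By the Cauchy--Schwarz inequality, $n^2|D_n|^2\le nV\sum_{j=0}^{n-1}|D_j|^2$. The second Lebedev--Milin inequality (Section 5.1 of \cite{Dur}) states that $\sum_{j=0}^{n-1}|D_j|^2\le ne^M$, and this gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Average}]
For $|\zeta|=1$ we have
\[
(1-\zeta z)\frac{f(z)}{z}=\exp\Big(\sum_{k=1}^\infty\frac{\alpha_k-\zeta^k}{k}z^k\Big),
\]
and the coefficient of $z^n$ on the left is $a_{n+1}-\zeta a_n$. Apply Lemma \ref{LM} with $\lambda_k=\alpha_k-\zeta^k$. The inequality $y\le e^{y-1}$, with $y=(1-\mu)V$, shows that
\[
V\le\frac{e^{-\mu}}{1-\mu}\,e^{(1-\mu)(V-1)} .
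\]
Hence, for every $\zeta$ on the unit circle,
\begin{equation}\label{Everyzeta}
\big(|a_{n+1}|-|a_n|\big)^2\le|a_{n+1}-\zeta a_n|^2\le\frac{e^{-\mu}}{1-\mu}\exp\Big(\sum_{k=1}^n\Big(1-\frac{\mu k}{n}\Big)\frac{|\alpha_k-\zeta^k|^2-1}{k}\Big).
\end{equation}
Choose $\zeta$ so that the sum on the right is at most its average with respect to $\tau$. The proposition follows, since
\[
\int\big(|\alpha_k-\zeta^k|^2-1\big)\,d\tau(\zeta)=|\alpha_k|^2-2\,\mathrm{Re}\,(\alpha_k\overline{t_k})=|\alpha_k-t_k|^2-|t_k|^2 .\qedhere
\]
\end{proof}

\subsection{Two estimates for the weights}
For $x>0$ put $\phi(x)=\frac x2\coth\frac x2-1$. The partial fraction expansion of $\coth$ gives $\phi(x)=\sum_{m\ge1}2x^2/(x^2+4\pi^2m^2)$, and so
\begin{equation}\label{phi}
B(\pm x)=1\mp\frac x2+\phi(x),\qquad\text{with}\qquad0\le\phi(x)\le\frac{x^2}{12}.
\end{equation}
We use this for the terms of \eqref{Key} with $k\le n$. For the other terms we use the following lemma.

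\begin{lemma}\label{Tail}
Let $a>0$, $n\ge1$ and $\epsilon=a/(n+\frac12)$. Then
\[
\sum_{k>n}\frac{B(k\epsilon)^2}{k}\le I(a):=\frac{a}{e^a-1}+(a-1)\log(1-e^{-a})-\sum_{j=1}^\infty\frac{e^{-ja}}{j^2}.
\]
Moreover $I(1)<0.17333$ and $I(\log2)<0.3237$.
\end{lemma}

\begin{proof}
The sum equals $\epsilon\sum_{k>n}q(k\epsilon)$, where $q(x)=x/(e^x-1)^2$. For $x>0$ we have $xe^x-e^x+1>0$, and therefore
\[
q''(x)=\frac{2e^x\big(2(xe^x-e^x+1)+x\big)}{(e^x-1)^4}>0 .
\]
By convexity, $\epsilon q(k\epsilon)$ is at most the integral of $q$ from $(k-\frac12)\epsilon$ to $(k+\frac12)\epsilon$. Since $q(x)=\sum_{j\ge1}(j-1)xe^{-jx}$, our sum is at most
\[
\int_a^\infty q(x)\,dx=\sum_{j=1}^\infty(j-1)\Big(\frac aj+\frac1{j^2}\Big)e^{-ja}=I(a).
\]
For the first numerical bound, note that $1/(e-1)<0.58198$ and $\sum_{j=1}^5e^{-j}/j^2>0.40865$. For the second, Euler's formula $\sum_{j\ge1}2^{-j}/j^2=\frac{\pi^2}{12}-\frac12(\log2)^2$ gives
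\[
I(\log2)=2\log2-\tfrac12(\log2)^2-\tfrac{\pi^2}{12}=0.32360\ldots\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Given $f\in S$ and $n\ge1$, take
\[
\epsilon=\frac1{n+\frac12},\qquad\text{and}\qquad\mu=\frac{5n\epsilon}{12}<\frac5{12}.
\]
Let $\tau$ be the measure of Theorem \ref{Measure}, and let
\[
E=\sum_{k=1}^n\Big(1-\frac{\mu k}{n}\Big)\frac{|\alpha_k-t_k|^2-|t_k|^2}{k}
\]
be the exponent in Proposition \ref{Average}. Write $r_k=\alpha_k-B(-k\epsilon)t_k$.

Fix $k\le n$ for the moment, and abbreviate
\[
x=k\epsilon\in(0,1),\qquad v=\frac{\mu k}{n}=\frac{5x}{12},\qquad u=B(-x)-1=\frac x2+\phi(x).
\]
Then $\alpha_k-t_k=r_k+ut_k$. By the Cauchy--Schwarz inequality we have $|r_k+ut_k|^2\le|r_k|^2/(1-v)+u^2|t_k|^2/v$, and so
\begin{equation}\label{Termwise}
(1-v)\big(|\alpha_k-t_k|^2-|t_k|^2\big)\le|r_k|^2-B(x)^2|t_k|^2+h_k|t_k|^2,
\end{equation}
where
\[
h_k=B(x)^2+(1-v)\Big(\frac{u^2}{v}-1\Big)=B(x)^2-(1-u)^2+\frac{(u-v)^2}{v}.
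\]
By \eqref{phi} we have $B(x)^2-(1-u)^2=2(2-x)\phi(x)$, and $0<u-v\le x(1+x)/12$. Therefore
\begin{equation}\label{hk}
0\le h_k\le\frac{x^2(2-x)}{6}+\frac{x(1+x)^2}{60}=\frac{x(1+22x-9x^2)}{60}.
\end{equation}

Divide \eqref{Termwise} by $k$, and sum over $k\le n$. Theorem \ref{Measure} implies that
\[
\sum_{k=1}^n\frac{|r_k|^2-B(k\epsilon)^2|t_k|^2}{k}\le\sum_{k>n}\frac{B(k\epsilon)^2|t_k|^2}{k}.
\]
Every remaining $|t_k|^2$ now has a non-negative coefficient, so we may replace it by $1$. This leaves
\begin{equation}\label{Ebound}
E\le\sum_{k=1}^n\frac{h_k}{k}+\sum_{k>n}\frac{B(k\epsilon)^2}{k}.
\end{equation}
By Lemma \ref{Tail}, the second sum is less than $0.17333$. For the first we use \eqref{hk} and the relation $(2n+1)\epsilon=2$, obtaining
\[
\sum_{k=1}^n\frac{h_k}{k}\le\frac{\epsilon}{60}\sum_{k=1}^n\big(1+22k\epsilon-9k^2\epsilon^2\big)=\frac{n\epsilon+8n(n+1)\epsilon^2}{60}<\frac{9}{60}=0.15 .
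\]
Finally, $e^{-\mu}/(1-\mu)$ increases with $\mu$, so its logarithm is less than $\log\frac{12}7-\frac5{12}<0.12234$. Proposition \ref{Average} now gives
\[
\big(|a_{n+1}|-|a_n|\big)^2<\exp(0.12234+0.15+0.17333)=\exp(0.44567).
\]
Since $2\log(1.2497)>0.4458$, the theorem is proved. \qed

\section{Logarithmic coefficients and odd functions: Proofs of Theorem \ref{Milin} and Corollary \ref{Odd}}

\noindent The first proof follows the lines of Milin's original argument. The improvement comes from Lemma \ref{Inner}.

\begin{proof}[Proof of Theorem \ref{Milin}]
Put $a=\log2$ and $\epsilon=a/(n+\frac12)$. Let $\tau$ be the measure of Theorem \ref{Measure}, and write $r_k=\alpha_k-B(-k\epsilon)t_k$ as before. Since $|t_k|\le1$,
\[
k|\gamma_k|^2=\frac{|\alpha_k|^2}{4k}\le\frac{|r_k|^2+B(-k\epsilon)^2}{2k}.
\]
Summing over $k\le n$, and applying \eqref{Key} and Lemma \ref{Tail}, we get
\[
\sum_{k=1}^nk|\gamma_k|^2\le\sum_{k=1}^n\frac{B(k\epsilon)^2+B(-k\epsilon)^2}{2k}+\frac{I(a)}2 .
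\]
By \eqref{phi},
\[
\frac{B(x)^2+B(-x)^2}{2}=(1+\phi(x))^2+\frac{x^2}{4}\le1+\frac{5x^2}{12}+\frac{x^4}{144}.
\]
As $\sum_{k\le n}k\le\frac12(n+\frac12)^2$ and $\sum_{k\le n}k^3\le\frac14(n+\frac12)^4$, we conclude that
\[
\sum_{k=1}^n\Big(k|\gamma_k|^2-\frac1k\Big)\le\frac{5a^2}{24}+\frac{a^4}{576}+\frac{I(a)}2<0.1001+0.0005+0.1619<0.263 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Odd}]
Every odd function in $S$ has the form $\sqrt{f(z^2)}$ with $f\in S$. Hence, with $c_1=1$,
\[
\sum_{n=0}^\infty c_{2n+1}z^n=\Big(\frac{f(z)}{z}\Big)^{1/2}=\exp\Big(\sum_{k=1}^\infty\gamma_kz^k\Big).
\]
Apply Lemma \ref{LM} with $\lambda_k=k\gamma_k$. De Branges's theorem \cite{dB} states that
\[
\sum_{k=1}^n(n-k)\Big(k|\gamma_k|^2-\frac1k\Big)\le0,
\]
that is, $M\le0$. On the other hand, Theorem \ref{Milin} gives
\[
V-1+M=\sum_{k=1}^n\Big(k|\gamma_k|^2-\frac1k\Big)<0.263 .
\]
Therefore
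\[
|c_{2n+1}|^2\le(1.263-M)e^M\le1.263\,(1-M)e^M\le1.263<1.124^2 .\qedhere
\]
\end{proof}

\section{Examples of equality}

\noindent We end with two examples which show which steps of the proof are sharp, and which are not.
\medskip

\noindent\textsl{Example 1}: For the Koebe function we have $\alpha_k=2$, $g(z)=z-2+1/z$ and $F_k(g(z))=z^k+z^{-k}$. Put $y=k\log R=k\epsilon/2$. Then \eqref{Rep} gives $s_k=1/\cosh y$, so that
\[
t_k=\frac{\tanh y}{y},\qquad\text{and}\qquad\alpha_k-B(-k\epsilon)t_k=1-\tanh y=B(k\epsilon)t_k .
\]
The two sides of \eqref{Key} therefore agree term by term.
\medskip

\noindent\textsl{Example 2}: Let $f(z)=z/\big((1-\zeta z)(1-\xi z)\big)$, where $|\zeta|=|\xi|=1$. Then $\alpha_k-\zeta^k=\xi^k$ and $a_{n+1}-\zeta a_n=\xi^n$. Thus Lemma \ref{LM}, as applied in Section 3, holds with equality for every $n$, and so does the second inequality in \eqref{Everyzeta} when $\mu=0$.
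\medskip

Thus each of our two main ingredients is sharp by itself, and the losses arise when they are combined. We paid the factor $e^{-\mu}/(1-\mu)$ to introduce the weights. To reach \eqref{Ebound} we also discarded the terms with $k>n$ on the left of \eqref{Key}, and replaced $|t_k|$ by $1$. Example 1 shows that both of these steps lose something even for the Koebe function. A determination of $A$ by this method would need finer information on the measures $\tau$ that can occur.

\end{document}
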